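\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dst}{\mathbb{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\fnc}{\mathcal{E}}
\newcommand{\sgrp}{\mathfrak{S}}
\newcommand{\act}{\mathfrak{A}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of semi-contractivity]{Diffusive transport on the lattice: a short proof of mesh-uniform semi-contractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matthes, Rott and Schlichting have shown that three diffusion equations on the one-dimensional lattice, including the quadratic porous medium equation, are semi-contractive gradient flows in the diffusive transport distance, uniformly in the mesh width. A short proof of their theorem is given, which yields both the contraction estimate and the evolution variational inequality. Each flow is written as a polynomial differential equation in $\ell^1$, and its linearization is tested against bounded solutions of the adjoint equation. This works along every curve of finite action, so that geodesics, smoothing of curves and estimates on boundary terms are not needed.
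\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and outline}
Lattice diffusion equations of the type
\begin{equation}\label{eq:flow}
  \dot\rho=\Delta\big(\rho\,A(\rho)\big),\qquad A(\rho)=-\Delta\fnc'(\rho),
\end{equation}
arise as gradient flows of energies $\fnc$ in the diffusive transport distance. That distance is a relative of martingale optimal transport \cite{HT} in which the diffusivity may have either sign. It was introduced in \cite{MRSS,MRS}; see \cite{BBV} for the approximation of its geodesics, and \cite{MS} for a recent application to the DLSS equation.

The main theorem of Matthes, Rott and Schlichting \cite[Theorem 3]{MRS} states that three instances of \eqref{eq:flow} are semi-contractive, with explicit constants that are the finite difference versions of those expected on the real line. The purpose of this note is to give a shorter and more elementary proof. No result from \cite{MRS} or from the theory of metric gradient flows is used. The only external tool is the textbook theory of ordinary differential equations in Banach spaces.

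\subsection{The discrete diffusive metric}
Fix a mesh width $\delta>0$. For functions on $\delta\Z$, write $f_\pm(x)=f(x\pm\delta)$ and
\[
  \Delta f=\frac{f_++f_--2f}{\delta^2},\qquad
  \ip fg=\delta\sum_x f(x)g(x),\qquad
  (f\ast g)(x)=\delta\sum_y f(x-y)g(y).
\]
The norm on $\ell^1$ is $\|f\|_{\ell^1}=\ip1{|f|}$. Let $\Prob$ be the set of all $\rho\ge0$ with $\ip1\rho=1$ and $\ip{x^2}\rho<\infty$. For $\rho\in\Prob$ and $w:\delta\Z\to\R$, put
\[
  \|w\|_\rho^2=\delta\sum_x\frac{w(x)^2}{\rho(x)}\in[0,\infty],
\]
where $0/0=0$, and $c/0=\infty$ for $c>0$. A curve $(\rho^s,w^s)_{s\in[0,1]}$ with $\rho^s\in\Prob$ is \emph{admissible} if, at each site, $s\mapsto\rho^s(x)$ is in $H^1(0,1)$, $s\mapsto w^s(x)$ is in $L^2(0,1)$, and $\partial_s\rho^s=\Delta w^s$ for almost every $s$. The distance $\dst\in[0,\infty]$ is defined by minimizing the \emph{action} among admissible curves,
\[
  \dst(\rho,\eta)^2=\inf\left\{\int_0^1\|w^s\|_{\rho^s}^2\dd s\ \middle|\ \rho^0=\eta,\ \rho^1=\rho\right\}.
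\]
In \cite[Section 3]{MRS}, densities are also required to be centered. We shall see that the mean is constant along the flows and along curves of finite action, so that setting is included.

\subsection{Semi-contractive gradient flows}
The three energies and their diffusivities are the following.
\begin{enumerate}
\item For an external potential $V$, with $a:=\Delta V$,
\[
  \fnc(\rho)=-\ip V\rho\quad\leadsto\quad A(\rho)=a.
\]
\item For an even interaction potential $W$, with $a:=\Delta W$,
\[
  \fnc(\rho)=-\tfrac12\ip{W\ast\rho}\rho\quad\leadsto\quad A(\rho)=a\ast\rho.
\]
\item For the particular potential $W(x)=\frac12|x|$, with $a:=\Delta W=\delta^{-1}\mathbf 1_{\{0\}}$,
\[
  \fnc(\rho)=-\frac{\delta^2}4\sum_{x,y}|x-y|\rho(x)\rho(y)\quad\leadsto\quad A(\rho)=\rho.
\]
Here \eqref{eq:flow} is the porous medium equation $\dot\rho=\Delta(\rho^2)$.\footnote{The sign and the power of $\delta$ in this energy differ between Sections 1.4 and 4.4 of \cite{MRS}. We use the normalization that produces the stated equation. Evenness of $W$ in case (2) is assumed in \cite[Section 4.3]{MRS}.}
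\end{enumerate}
In \cite[Section 4.1]{MRS}, a semigroup $\sgrp$ is called \emph{$\lambda$-contractive} if it obeys the evolution variational inequality
\begin{equation}\label{eq:evi}
  \frac12\frac{\dn^+}{\dn t}\bigg|_{t=0}\dst(\sgrp^t\rho,\eta)^2+\frac\lambda2\dst(\rho,\eta)^2\le\fnc(\eta)-\fnc(\rho).
\end{equation}
Here $\rho,\eta\in\Prob$ are any two densities at finite distance, and $\dn^+/\dn t$ is the upper right derivative, as in \cite{DS}.

\begin{theorem}[{cf.\ \cite[Theorem 3]{MRS}}]\label{thm:main}
In cases (1) and (2), suppose that $a$ is positive and bounded, and that $\Lambda_0:=\sup\Delta(a^2)/a$ is finite. Define, in the three respective cases,
\[
  \text{(1)}\ \ \Lambda=\Lambda_0,\qquad
  \text{(2)}\ \ \Lambda=\Lambda_0+2\sup|\Delta a|,\qquad
  \text{(3)}\ \ \Lambda=0.
\]
Then \eqref{eq:flow} generates a continuous semigroup $\sgrp$ on $\Prob$, which is $(-\Lambda)$-contractive. Moreover, for all $\rho,\eta\in\Prob$ and $t\ge0$,
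\begin{align}
  \label{eq:contract}
  \dst(\sgrp^t\rho,\sgrp^t\eta)^2&\le e^{\Lambda t}\,\dst(\rho,\eta)^2,\\
  \label{eq:finite}
  \dst(\sgrp^t\rho,\eta)^2+2t\big[\fnc(\sgrp^t\rho)-\fnc(\eta)\big]&\le e^{\Lambda t}\,\dst(\rho,\eta)^2.
\end{align}
\end{theorem}

Note that $\Lambda\ge0$, since the positive function $a^2$ cannot be strictly concave on all of $\delta\Z$.

To our knowledge, the only earlier proof is the one in \cite{MRS}. It uses the Eulerian calculus of Otto and Westdickenberg \cite{OW} and of Daneri and Savar\'e \cite{DS}, in which $\|w\|_\rho^2$ is differentiated along the flow. Most of the work there is caused by the quotient $w/\rho$, which may be unbounded or undefined. Geodesics are constructed by compactness and lower semi-continuity. They are then mollified in space and in time, to make the densities positive and comparable at neighboring sites. The sums are truncated, and three kinds of boundary terms are estimated. Finally, the mollification is removed in an integrated form of \eqref{eq:evi}.

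All of these steps disappear if one differentiates the dual quantity $\ip{v^2}\rho$ instead, where $v$ solves the adjoint linearized equation backwards in time. This idea is not new. It is the Hamiltonian monotonicity of Ambrosio, Mondino and Savar\'e \cite[Section 2]{AMS}, which extends the interpolation argument of Bakry and \'Emery \cite{BE}; see also Liero and Mielke \cite{LM}. Our observation is that, after the substitution $\rho=\eta+\Delta u$, it applies directly in the duality of $\ell^1$ and $\ell^\infty$, even where $\rho$ vanishes. Two further ingredients are borrowed. The deformation of a curve by the flow for time $st$ is from \cite{DS}. The algebraic inequality \eqref{eq:key} below is, with $v=w/\rho$, the one found in \cite[Sections 4.2--4.4]{MRS}; we include a shorter verification.

\subsection{Plan of the paper}
In Section \ref{sct:coordinates}, we express the curves, the energy and the flow in terms of $u$. In Section \ref{sct:contract}, we reduce Theorem \ref{thm:main} to \eqref{eq:key}, and check that inequality for each of the three equations.

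\section{Curves and flows in \texorpdfstring{$\ell^1$}{l1}}\label{sct:coordinates}
In all three cases, $A$ is a continuous affine map from $\ell^1$ to $\ell^\infty$, and $0\le A(\rho)\le M:=\sup a$ for $\rho\in\Prob$.

\subsection{Summation by parts}
For $f\in\ell^\infty$ and $g\in\ell^1$, index shifts in absolutely convergent sums give
\begin{equation}\label{eq:sbp}
  \ip f{\Delta g}=\ip{\Delta f}g=-\delta^{-2}\ip{f_+-f}{g_+-g}.
\end{equation}
The next lemma takes care of the unbounded potentials $V$ and $W$.

\begin{lemma}[Increment of the energy]\label{lem:energy}
Let $\eta\in\Prob$ and $u\in\ell^1$ be such that $\rho:=\eta+\Delta u\ge0$. Then $\rho$ belongs to $\Prob$, has the same mean as $\eta$, and
\begin{equation}\label{eq:increment}
  \fnc(\rho)-\fnc(\eta)=-\big\langle A\big(\tfrac{\rho+\eta}2\big),u\big\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be any function with bounded $\Delta f$. Then $f_\pm-f$ grows at most linearly, and $f$ at most quadratically. Put $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^2(\R;[0,1])$ equals one near zero. The first and second differences of $\chi_n$ are $O(n^{-1})$ and $O(n^{-2})$, and are supported where $|x|=O(n)$. Hence
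\[
  \Delta(\chi_nf)=\chi_n\Delta f+f\Delta\chi_n+\delta^{-2}\sum_\pm(f_\pm-f)\big((\chi_n)_\pm-\chi_n\big)
\]
is bounded uniformly in $n$, and it tends to $\Delta f$ pointwise. By \eqref{eq:sbp} and dominated convergence,
\[
  \ip{\chi_nf}\rho=\ip{\chi_nf}\eta+\ip{\Delta(\chi_nf)}u\ \longrightarrow\ \ip f\eta+\ip{\Delta f}u.
\]
For $f=x^2$, Fatou's lemma gives $\ip{x^2}\rho<\infty$. Dominated convergence now applies on the left for every $f$, so that $\ip f{\rho-\eta}=\ip{\Delta f}u$. The choices $f=1$ and $f=x$ identify mass and mean. Finally, $\fnc(\rho)-\fnc(\eta)=-\ip f{\rho-\eta}$ with $f=V$ in case (1), and with $f=W\ast\frac{\rho+\eta}2$ in the other two cases, because $W$ is even. Each time, $\Delta f=A(\frac{\rho+\eta}2)$.
\end{proof}

\subsection{Paths}\label{sct:paths}
From now on, fix $\eta\in\Prob$, and define
\[
  R(u):=\eta+\Delta u,\qquad K:=\{u\in\ell^1\mid R(u)\ge0\}.
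\]
The set $K$ is closed and convex, and $R(K)\subset\Prob$ by Lemma \ref{lem:energy}. By a \emph{path} we mean an element $(u^s)$ of $H^1(0,1;\ell^1)$ with values in $K$.

Every path yields an admissible curve $(R(u^s),\partial_su^s)$. Conversely, every admissible curve of finite action with $\rho^0=\eta$ comes from a path, namely $u^s=\int_0^sw^r\dd r$. Indeed, $\|w^s\|_{\ell^1}\le\|w^s\|_{\rho^s}$ by the Cauchy--Schwarz inequality.

Formula \eqref{eq:increment}, applied to two densities in $R(K)$, shows that $\fnc\circ R$ is $M$-Lipschitz on $K$. It also shows that, along any path,
\begin{equation}\label{eq:chain}
  \partial_s\fnc(R(u^s))=-\ip{A(R(u^s))}{\partial_su^s}\quad\text{for almost every $s$.}
\end{equation}

\subsection{The flow}
In terms of $u$, equation \eqref{eq:flow} becomes
\begin{equation}\label{eq:ode}
  \dot u=F(u),\qquad F(u):=R(u)\,A(R(u)).
\end{equation}
The map $F:\ell^1\to\ell^1$ is a continuous polynomial of degree at most two. Its derivative at $u$ depends only on $\rho=R(u)$, and is the bounded operator
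\[
  L_\rho w=A(\rho)\,\Delta w+\rho\,A'(\Delta w),
\]
where $A'$ is the linear part of $A$.

We recall the following standard facts \cite[Chapter XIV]{Lang}. A smooth vector field $F$ on a Banach space has a unique maximal flow $(t,u)\mapsto\Phi^t(u)$, which is smooth on its open domain. The derivative $w_t=\Df\Phi^t(u)w$ solves $\dot w_t=\Df F(\Phi^t(u))w_t$. A linear equation whose coefficient is a norm-continuous family of bounded operators can be solved on the whole time interval, forwards and backwards.

\begin{lemma}[Invariance]\label{lem:invariant}
For $u\in K$, the solution $\Phi^t(u)$ to \eqref{eq:ode} exists and lies in $K$ for all $t\ge0$.
\end{lemma}
\begin{proof}
The argument is classical, cf.\ \cite[Chapter I]{Brezis}. Let $h=\delta^2/(2M)$. The Euler step $T(u)=u+hF(u)$ maps $K$ into itself, since, with $\rho=R(u)$ and $A=A(\rho)$,
\[
  R(T(u))=\Big(1-\frac AM\Big)\rho+\frac{(\rho A)_++(\rho A)_-}{2M}\ge0.
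\]
It is globally Lipschitz on $K$, because $R(K)$ is bounded in $\ell^1$. Now \eqref{eq:ode} is equivalent to
\[
  u_t=e^{-t/h}u_0+\frac1h\int_0^te^{-(t-r)/h}\,T(u_r)\dd r.
\]
The right-hand side is an average of $u_0$ and values of $T$. So the Picard iterates, started from the constant $u_0\in K$, remain in $K$, and they converge on every bounded time interval.
\end{proof}

Thus $\sgrp^t(R(u)):=R(\Phi^t(u))$ is a global solution to \eqref{eq:flow} in $\Prob$. The right-hand side of \eqref{eq:flow} is itself smooth on $\ell^1$, so solutions are unique and depend continuously on the data in $\ell^1$. As $\eta=R(0)$ was arbitrary, this defines the semigroup on all of $\Prob$. Its trajectories are also continuous in $\dst$, since the path $s\mapsto\Phi^{st}(0)$ shows that $\dst(\sgrp^t\eta,\eta)\le Mt$.

\section{Semi-contractivity by duality}\label{sct:contract}
\subsection{A sufficient condition}
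For $\rho\in\Prob$ and $v\in\ell^\infty$, define
\[
  Q(\rho,v):=2\ip v{L_\rho(\rho v)}-\ip{v^2}{\Delta(\rho A(\rho))}.
\]

\begin{proposition}[Dual criterion]\label{prp:criterion}
Suppose that $\Lambda\ge0$ satisfies
\begin{equation}\label{eq:key}
  Q(\rho,v)\le\Lambda\ip{v^2}\rho\quad\text{for all $\rho\in\Prob$ and $v\in\ell^\infty$.}
\end{equation}
Then \eqref{eq:contract} and \eqref{eq:finite} hold, and $\sgrp$ is $(-\Lambda)$-contractive.
\end{proposition}

The proof rests on one estimate for the linearized flow.

\begin{lemma}[Growth of tangent vectors]\label{lem:tangent}
Assume \eqref{eq:key}. Let $u\in K$, $\rho=R(u)$, $w\in\ell^1$ and $t\ge0$. Then
\[
  \|\Df\Phi^t(u)w\|_{\sgrp^t\rho}^2\le e^{\Lambda t}\|w\|_\rho^2.
\]
\end{lemma}
\begin{proof}
We may assume that $\|w\|_\rho<\infty$. For $0\le r\le t$, put $\rho_r=\sgrp^r\rho$ and $w_r=\Df\Phi^r(u)w$, so that $\dot w_r=L_{\rho_r}w_r$. Given $\eps>0$, solve in $\ell^\infty=(\ell^1)^*$ the backward problem
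\[
  \dot v_r=-L_{\rho_r}^*v_r,\qquad v_t=\frac{w_t}{\rho_t+\eps}.
\]
Then $N:=\ip{v_r}{w_r}$ is finite and independent of $r$, and
\[
  \frac{\dn}{\dn r}\ip{v_r^2}{\rho_r}
  =-2\ip{L_{\rho_r}^*v_r}{\rho_rv_r}+\ip{v_r^2}{\dot\rho_r}
  =-Q(\rho_r,v_r)\ge-\Lambda\ip{v_r^2}{\rho_r}.
\]
The choice of $v_t$ ensures that $\ip{v_t^2}{\rho_t}\le N$. By the inequalities of Cauchy--Schwarz and Gronwall,
\[
  N^2=\ip{v_0}w^2\le\|w\|_\rho^2\,\ip{v_0^2}{\rho}
  \le e^{\Lambda t}\|w\|_\rho^2\,\ip{v_t^2}{\rho_t}\le e^{\Lambda t}\|w\|_\rho^2\,N.
\]
Hence $\delta\sum_x w_t^2/(\rho_t+\eps)=N\le e^{\Lambda t}\|w\|_\rho^2$. Let $\eps\searrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:criterion}]
There is nothing to prove unless $\dst(\rho,\eta)<\infty$. Take any admissible curve from $\eta$ to $\rho$ of finite action $\act$. By Section \ref{sct:paths}, it has the form $\rho^s=R(u^s)$, $w^s=\partial_su^s$ for a path $(u^s)$.

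The path $s\mapsto\Phi^t(u^s)$ connects the densities $\sgrp^t\eta$ and $\sgrp^t\rho$, and has velocity $\Df\Phi^t(u^s)w^s$. By Lemma \ref{lem:tangent}, its action is at most $e^{\Lambda t}\act$. Taking the infimum over all curves gives \eqref{eq:contract}.

Next, consider the path $z^s=\Phi^{st}(u^s)$. Its densities $\sigma^s=R(z^s)=\sgrp^{st}\rho^s$ connect $\eta$ to $\sgrp^t\rho$. By the chain rule, for almost every $s$,
\[
  \partial_sz^s-t\,\sigma^sA(\sigma^s)=\Df\Phi^{st}(u^s)w^s.
\]
Apply Lemma \ref{lem:tangent}, expand the square, and use \eqref{eq:chain}:
\begin{align*}
  e^{\Lambda st}\|w^s\|_{\rho^s}^2
  &\ge\|\partial_sz^s-t\,\sigma^sA(\sigma^s)\|_{\sigma^s}^2\\
  &=\|\partial_sz^s\|_{\sigma^s}^2-2t\ip{A(\sigma^s)}{\partial_sz^s}+t^2\ip{A(\sigma^s)^2}{\sigma^s}\\
  &\ge\|\partial_sz^s\|_{\sigma^s}^2+2t\,\partial_s\fnc(\sigma^s).
\end{align*}
Zeros of $\sigma^s$ do not affect the expansion, since the first line forces $\partial_sz^s$ to vanish there. Integration in $s$ yields
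\begin{equation}\label{eq:weighted}
  \dst(\sgrp^t\rho,\eta)^2+2t\big[\fnc(\sgrp^t\rho)-\fnc(\eta)\big]
  \le\int_0^1e^{\Lambda st}\|w^s\|_{\rho^s}^2\dd s\le e^{\Lambda t}\act,
\end{equation}
and the infimum over all curves gives \eqref{eq:finite}.

Finally, subtract $\dst(\rho,\eta)^2$ from both sides of \eqref{eq:finite}, divide by $2t$, and let $t\searrow0$. Since $\fnc\circ R$ is Lipschitz on $K$, we have $\fnc(\sgrp^t\rho)\to\fnc(\rho)$. This proves \eqref{eq:evi} with $\lambda=-\Lambda$.
\end{proof}

It remains to verify \eqref{eq:key}. Every summation by parts below is an instance of \eqref{eq:sbp}.

\subsection{External potential}
\begin{proof}[Proof of Theorem \ref{thm:main}, case (1)]
For fixed $v\in\ell^\infty$, the expression $q[b]:=2v\Delta(bv)-b\Delta(v^2)$ is linear in $b$. If $b>0$, then $(bv_\pm-b_\pm v)^2\ge0$ implies
\begin{equation}\label{eq:square}
  q[b]=\frac1{\delta^2}\sum_\pm\big(2b_\pm vv_\pm-bv_\pm^2-bv^2\big)
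  \le\frac1{\delta^2}\sum_\pm\Big(\frac{b_\pm^2}b-b\Big)v^2=\frac{\Delta(b^2)}b\,v^2.
\end{equation}
In the present case $L_\rho w=a\Delta w$, and so $Q(\rho,v)=\ip{q[a]}\rho\le\Lambda_0\ip{v^2}\rho$.
\end{proof}

\subsection{Interaction potential}
\begin{proof}[Proof of Theorem \ref{thm:main}, case (2)]
Here $L_\rho w=(a\ast\rho)\Delta w+\rho\,\big((\Delta a)\ast w\big)$, and so
\[
  Q(\rho,v)=\ip{q[a\ast\rho]}\rho+2\ip{(\Delta a)\ast(\rho v)}{\rho v}.
\]
By \eqref{eq:square}, every translate $b$ of $a$ satisfies $q[b]\le\Lambda_0v^2$. Since $a\ast\rho$ is an average of such translates, linearity gives $q[a\ast\rho]\le\Lambda_0v^2$. The second term is at most $2\sup|\Delta a|\,\|\rho v\|_{\ell^1}^2$, and $\|\rho v\|_{\ell^1}^2\le\ip{v^2}\rho$ because $\rho$ has unit mass.
\end{proof}

\subsection{Porous medium equation}
\begin{proof}[Proof of Theorem \ref{thm:main}, case (3)]
Now $L_\rho w=2\rho\Delta w$, and therefore
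\begin{align*}
  Q(\rho,v)&=4\ip{\rho v}{\Delta(\rho v)}-\ip{v^2}{\Delta(\rho^2)}\\
  &=\frac1\delta\sum_x\Big[(v_+^2-v^2)(\rho_+^2-\rho^2)-4(\rho_+v_+-\rho v)^2\Big]\\
  &=-\frac1\delta\sum_x\Big[(\rho v_+-\rho_+v)^2+3(\rho_+v_+-\rho v)^2\Big]\le0.\qedhere
\end{align*}
\end{proof}

\begin{remark}[Halving the constant]
Inequality \eqref{eq:evi} even holds with $\lambda=-\Lambda/2$, which matches the rate in \eqref{eq:contract}. Given a path of action $\act$ and $\eps>0$, let $c=\int_0^1(\|w^s\|_{\rho^s}+\eps)\dd s\le\sqrt\act+\eps$. Reparametrize the path by the Lipschitz inverse of $s\mapsto c^{-1}\int_0^s(\|w^r\|_{\rho^r}+\eps)\dd r$. The new path satisfies $\|w^s\|_{\rho^s}\le c$ almost everywhere. By the first inequality in \eqref{eq:weighted}, the factor $e^{\Lambda t}$ in \eqref{eq:finite} can thus be replaced by $\int_0^1e^{\Lambda st}\dd s=1+\frac12\Lambda t+O(t^2)$. The weight $s$ responsible for this gain also appears in the calculations of \cite{MRS}, where it is bounded by one.
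\end{remark}

\end{document}
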